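\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\def\v{\varepsilon}
\def\t{\theta}
\def\osc{\mathop{\rm osc}}
\def\L{\mathcal L}

\begin{document}
\title{\bf Stability of viscous shock wave under large perturbation for compressible Navier-Stokes equations with free boundary and temperature-dependent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We study a one-dimensional heat-conducting gas driven by a constant pressure on a free boundary. The viscosity and the heat conductivity depend on the temperature, as in the Chapman-Enskog law for hard spheres. We show that a weak viscous shock wave is asymptotically stable under $H^1$ perturbations of any prescribed size, for all adiabatic exponents and Prandtl numbers and for any initial distance from the boundary. The main step is a pointwise bound of the density, uniform in time. It comes from a dyadic decomposition of the stress and the hyperbolic geometry of the velocity-temperature plane.

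\section{Introduction}
In the Eulerian coordinate, a viscous and heat-conducting perfect gas obeys
$$
\left\{\begin{array}{l}
\rho_t+(\rho u)_{\tilde x}=0,\\
(\rho u)_t+(\rho u^2+p)_{\tilde x}=(\mu u_{\tilde x})_{\tilde x},\\
\big(\rho(e+\frac{u^2}2)\big)_t+\big(\rho u(e+\frac{u^2}2)+pu\big)_{\tilde x}=(\kappa\t_{\tilde x}+\mu uu_{\tilde x})_{\tilde x}.
\end{array}\right.\eqno(1.1)
$$
Here $\rho,u,\t$ are the density, velocity and temperature, $p=R\rho\t$, $e=c_v\t$, $c_v=R/(\gamma-1)$ and $\gamma>1$. When (1.1) is derived from the Boltzmann equation, $\mu$ and $\kappa$ are functions of $\t$. For hard spheres both are multiples of $\sqrt\t$, see \cite{CC}.

For constant $\mu,\kappa$ and small perturbations, the stability of viscous shock waves of (1.1) goes back to Kawashima and Matsumura \cite{KM}; see \cite{KVW} for composite waves. Following the isentropic work of Matsumura and Mei \cite{MM}, Huang, Shi and Wang \cite{HSW} treated a free boundary, and Huang, Lee and Oh \cite{HLO} treated the wall and outflow problems. In \cite{HSW,HLO} the perturbation is small and the shock starts far from the boundary. Zhang and Zhao \cite{ZZ} recently allowed large perturbations of weak isentropic shocks. For temperature-dependent coefficients, \cite{HTZ} admits certain large oscillations, with small $L^2$ norm.

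If $\mu$ depends on $\t$, the first obstacle for large data is to bound the density. The formula of Kazhikhov and Shelukhin \cite{KS}, on which \cite{J,LL,JK,PZ} rest, uses a constant viscosity. The results known to us for $\mu=\bar\mu\t^\alpha$ require, depending on the data, that $\gamma-1$ be small \cite{LYZZ}, that $\alpha$ be small \cite{WZ,WZh}, or that the far field temperature be large \cite{HT}. Our purpose is to prove the stability of the shock under large perturbation with none of these restrictions.

As in \cite{HSW}, the gas lies to the right of a particle path, on which the temperature $\t_->0$ and the outer pressure $p_0>0$ are prescribed. In the Lagrangian coordinate, with $v=1/\rho$, the problem is
$$
\left\{\begin{array}{ll}
v_t=u_x,\quad u_t=\sigma_x,\quad c_v\t_t=q_x+\sigma u_x,&x>0,\ t>0,\\[1mm]
\displaystyle\sigma=\frac{\mu(\t)u_x}v-p,\quad q=\frac{\kappa(\t)\t_x}v,\quad p=\frac{R\t}v,\\[2mm]
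\sigma|_{x=0}=-p_0,\quad\t|_{x=0}=\t_-,\\
(v,u,\t)|_{t=0}=(v_0,u_0,\t_0)\to(v_+,u_+,\t_+)&{\rm as}\ x\to+\infty.
\end{array}\right.\eqno(1.2)
$$
By Galilean invariance we take $u_+=0$. Let $S_3(v_+,u_+,\t_+)$ be the curve of left states of the Lax 3-shocks of the Euler system with the right state $(v_+,u_+,\t_+)$, and let $p_\pm=R\t_\pm/v_\pm$. We use the following assumptions, of which the first two are those of \cite{HSW}.

\medskip
(A1). There are $v_-,u_-$ with $(v_-,u_-,\t_-)\in S_3(v_+,u_+,\t_+)$.

(A2). $p_0=p_-$.

(A3). $\mu,\kappa\in C^\infty(0,\infty)$, and for some $k_0\ge1$ and all $0<\t\le\t'$,
$$
\sqrt\t\le k_0\mu(\t),\quad k_0^{-1}\mu\le\kappa\le k_0\mu,\quad\t|\mu_\t|+\t^2|\mu_{\t\t}|\le k_0\mu,\quad\mu(\t)\le k_0\mu(\t').
$$

Remark 1. (A3) holds for hard spheres, $\mu=\bar\mu\sqrt\t$, $\kappa=\bar\kappa\sqrt\t$, with any $\bar\mu,\bar\kappa>0$. It also holds for every power $\t^\alpha$, $\alpha>\frac12$, and for Sutherland's law, if they are continued by the hard sphere law below an arbitrarily small temperature.

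\medskip
Roughly speaking, we prove that under (A1)-(A3) all data in a given bounded set of $H^1$, with given positive lower bounds for $v_0,\t_0$, produce global solutions converging to the viscous shock wave, provided that the shock is weak.

Section 2 contains the properties of the profile and the theorems. In section 3 we express $v$ by the time integral of $\sigma/\mu$ and estimate this integral by the entropy dissipation. The theorems are proved in section 4, and the local existence in section 5.

\medskip
\noindent{\bf Notation:} $\|\cdot\|$ and $\|\cdot\|_1$ are the norms of $L^2(\mathbb R_+)$ and $H^1(\mathbb R_+)$. An integral without further indication is taken over $\mathbb R_+$ in $x$. The positive constants $c,C$ may always depend on the gas and on the right state, and never on $T$. Letters introduced inside a proof are local to it.

\section{Preliminaries and Main Result}
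Let $s>0$ be the shock speed, $\delta=v_+-v_->0$ the strength, and $s_0=\sqrt{\gamma p_+/v_+}$, so that $s=s_0+O(\delta)$. The profile $(V,U,\Theta)(\xi)$, $\xi=x-st$, exists by \cite{G}. With $P=R\Theta/V$, it satisfies $U-u_-=-s(V-v_-)$ and
$$
\left\{\begin{array}{l}
s\mu(\Theta)V'/V=-(P-p_-)-s^2(V-v_-),\\[1mm]
\kappa(\Theta)\Theta'/(sV)=-c_v(\Theta-\t_-)-p_-(V-v_-)+\frac12s^2(V-v_-)^2.
\end{array}\right.\eqno(2.1)
$$
We normalize $V(0)=(v_-+v_+)/2$ and put
$$
b_0=\frac{\mu(\t_+)s_0^2}{v_+}+\frac{\kappa(\t_+)p_+^2}{c_v^2v_+\t_+},\qquad\alpha_0=\frac{(\gamma+1)s_0^3}{2v_+}.
$$

\noindent{\bf Proposition 2.1.} {\it For small $\delta$,
$$
\Theta'=-\big(p_+/c_v+O(\delta)\big)V',\qquad b_0V'=(\alpha_0+O(\delta))(V-v_-)(v_+-V).\eqno(2.2)
$$
In particular $0<V'\le C\delta^2$, and $V-v_-\le C\delta e^{c\delta\xi}$ for $\xi\le0$.}

\medskip
\noindent{\bf Proof.} At $\delta=0$ the linearization of (2.1) has negative trace and the null vector $(1,-p_+/c_v)$. As in \cite{MP}, the profile lies on a center manifold, which is a graph over $V$ with slope $-p_+/c_v+O(\delta)$. Eliminating $\Theta-\t_-$ from the right sides of (2.1) gives
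$$
s\mu(\Theta)V'-\frac{R\kappa(\Theta)}{sc_vV}\Theta'=\frac{(\gamma+1)s^2}2(V-v_-)(v_+-V),
$$
and (2.2) follows. \hfill$\Box$

\medskip
We shall use three known facts.

(F1) (\cite{KV}) If $\bar f$ is the mean of $f$ on $(a,b)$, then
$\int_a^b|f-\bar f|^2dz\le\frac12\int_a^b(z-a)(b-z)|f'|^2dz$.

(F2) (\cite[Ch.~III, \S10]{LSU}) Let $z_t=(az_x-b)_x$ in $Q_r=(-r,r)\times(-r^2,0)$, where $a,b$ are measurable, $C_1^{-1}\le a\le C_1$ and $|b|\le C_1$. Then $\osc_{Q_\rho}z\le C(\rho/r)^{\nu_0}(\sup|z|+r)$ for $\rho\le r$, with $C$ and $\nu_0>0$ depending only on $C_1$. A H\"older estimate also holds up to the initial time if the initial value is H\"older continuous.

(F3) (\cite{A}) For such $a$ on $\mathbb R^2$, the fundamental solution of $\partial_t-\partial_xa\partial_x$ has unit mass and Gaussian upper and lower bounds depending only on $C_1$.

\medskip
We call the data {\it admissible} if $(v_0-v_+,u_0,\t_0-\t_+)\in H^1$, $\inf v_0>0$, $\inf\t_0>0$ and $\t_0(0)=\t_-$. A {\it strong solution} on $[0,T]$ is a solution with $v,\t>0$ and
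$$
(v-v_+,u,\t-\t_+)\in C([0,T];H^1),\qquad u_t,\t_t,u_{xx},\t_{xx}\in L^2(0,T;L^2).
$$
Our main result is

\medskip
\noindent{\bf Theorem 2.1.} {\it Let $\gamma>1$ and assume (A3). For every $N_0>1$ there are $\delta_0,C>0$ with the following property. Suppose that (A1), (A2) hold with $\delta\le\delta_0$, and that the admissible data satisfy, for some $\beta\ge0$,
$$
\|(v_0,u_0,\t_0)-(V,U,\Theta)(\cdot-\beta)\|_1\le N_0,\qquad v_0,\t_0\ge N_0^{-1}.\eqno(2.3)
$$
Then (1.2) has a unique global strong solution, and $C^{-1}\le v,\t\le C$. There is a $C^1$ shift $X(t)$ such that
$$
W(x,t)=(v,u,\t)(x,t)-(V,U,\Theta)(x-st-\beta-X(t))
$$
satisfies $\sup_t\|W(t)\|_1\le C$ and}
$$
\sup_{x\ge0}|W(x,t)|+|\dot X(t)|\longrightarrow0\quad{\rm as}\ t\to+\infty.\eqno(2.4)
$$

The same estimates give global solutions for any outer pressure.

\medskip
\noindent{\bf Theorem 2.2.} {\it Let $\gamma>1$, assume (A3), and let $\t_-=\t_+$. For every $p_0>0$ and all admissible data, (1.2) has a unique global strong solution. If $p_0=p_+$, it converges uniformly to $(v_+,u_+,\t_+)$ as $t\to+\infty$.}

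\medskip
Remark 2. For $\beta=0$ the profile differs from the right state by $O(\delta^{1/2})$ in $H^1(\mathbb R_+)$. So the data need not contain a shock, and Theorem 2.1 also describes its creation by the boundary.

Remark 3. The number $\delta_0$ depends on $N_0$, and we claim no convergence for strong shocks. The unmodified powers $\mu,\kappa\propto\t^\alpha$, $\alpha>\frac12$, violate (A3) near $\t=0$. For them, Theorem 2.2 and Remark 1 show only that, when $\t_-=\t_+$, a solution cannot break down unless $\inf\t$ reaches zero.

\section{Reformulation of the Original Problem}
Let $(v,u,\t)$ be a strong solution on $[0,T]$. Put
$$
g=\frac1{\mu(\t)},\qquad n=gp,\qquad d=\frac{\mu u_x^2}{v\t}+\frac{\kappa\t_x^2}{v\t^2},\qquad D(t)=\int d\,dx.
$$
Given $E\ge1$, let $\Omega(t)$ be the set where $(v,\t)\notin[E^{-1},E]^2$ or $|u|>E$. In this section we assume
$$
E^{-1}\le p_0,\t_-\le E,\qquad\sup_t\int_{\Omega(t)}(1+v+\t+u^2)dx\le E,\qquad\int_0^TD\,dt\le E,\eqno(3.1)
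$$
and constants may depend on $E$. Let $J(t_1,t_2;x)=\int_{t_1}^{t_2}(g\sigma)(x,t)dt$. Since $v_t=g\sigma v+Rg\t$, we have at each $x$
$$
v(t)=v_0e^{J(0,t)}+R\int_0^te^{J(\tau,t)}(g\t)(\tau)d\tau,\qquad\int_{t_1}^{t_2}n\,dt=\ln\frac{v(t_2)}{v(t_1)}-J(t_1,t_2).\eqno(3.2)
$$
For constant $\mu$ this is the formula of \cite{KS,J}, and $J$ is controlled because $gu_t$ is a time derivative. In our case the form $g(\t)du$ is not closed. We shall compare its integrals along neighboring particles, scale by scale.

\medskip
{\it The geometry.} Fix $x_0>0$ and let $y(x,t)=\int_{x_0}^xv\,dx'$. Then $dy=v\,dx$, $\partial_y=v^{-1}\partial_x$ and $y_t=u-u(x_0,t)$. Time derivatives are always taken at fixed $x$. We give the half plane of $Z=(u,\t)$ the hyperbolic metric $|dZ|^2=du^2/\t+d\t^2/\t^2$, and put $F=|\sigma|/\sqrt\t+|q|/\t$. By (A3),
$$
cd\le\mu|Z_y|^2v\le Cd,\qquad F^2v/\mu\le C(d+n).\eqno(3.3)
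$$
For an interval $I$ let $G=\int_I\sqrt\mu|Z_y|dy$ and $r=\min\{1,{\rm diam}\,Z(I)\}$. Then
$$
r\sup_I\sqrt\mu\le CG,\qquad r\osc_Iu\le CG^2,\qquad\osc_I\t^{1/4}\le CG.\eqno(3.4)
$$
Indeed, from any of its points the curve $Z(I)$ reaches the distance $r/2$, and $\mu$ changes by a bounded factor on a unit ball. This gives the first inequality. The others follow from it and from $|u_y|\le C\mu|Z_y|$ and $|(\t^{1/4})_y|\le C\sqrt\mu|Z_y|$.

Every point is within $y$-distance $E$ of the complement of $\Omega(t)$. Hence there is $d_0>0$ such that, with $\mathcal T=\{t:D(t)>d_0\}$,
$$
\sqrt\t\le C(1+D),\qquad|\mathcal T|\le C,\qquad\frac1{2E}\le\t\le2E,\ \ |u|\le2E\ \ {\rm for}\ t\notin\mathcal T.\eqno(3.5)
$$

{\it The cut-off functions.} Let $\chi$ be smooth, even, nonincreasing on $\mathbb R_+$, equal to 1 on $[-1,1]$ and to 0 outside $(-2,2)$. Let $\ell_k=2^{-k}L$, where $L\ge E$ is fixed below, and $I_k=\{x\ge0:|y|\le4\ell_k\}$. We write $G_k,r_k$ for the quantities in (3.4) on $I_k$. By (3.1), $|I_0|\le E+8EL$. Hardy's inequality gives
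$$
\sum_{k\ge0}\frac1{\ell_k}\int_{I_k}|f_1|dy\int_{I_k}|f_2|dy\le C\|f_1\|_{L^2(I_0,dy)}\|f_2\|_{L^2(I_0,dy)}.\eqno(3.6)
$$
Let $y_b=-y(0,t)>0$. Put $\zeta=1$ for $y\ge0$, $\zeta=\chi(2y/y_b)$ for $y<0$, and
$$
\chi_k^0=\chi(y_b/\ell_k),\qquad\chi_k=\zeta\chi(y/\ell_k)+(1-\zeta)\chi_k^0.
$$
Then $0\le\chi_{k+1}\le\chi_k\le1$ and $\chi_k(0)=\chi_k^0$. The function $\chi_k$ is supported in $I_k$, equals 1 near $x_0$, and is monotone on each side of $x_0$. It equals $\chi(y/\ell_k)$ unless $\ell_k<y_b<4\ell_k$. Therefore
$$
|\partial_y\chi_k|\le C/\ell_k,\qquad|\partial_t\chi_k|\le C\ell_k^{-1}\osc_{I_k}u.\eqno(3.7)
$$
Let $H=1_{x>x_0}$, $M_k=\int\chi_k$, $\lambda_k=M_k^{-1}\int H\chi_k$ and $h_k=\chi_k(H-\lambda_k)$. Integration by parts and $g\sigma=u_y-n$ give
$$
(g\sigma)(x_0,t)=-\Gamma+\int|H-\lambda_0||\chi_{0x}|u_y\,dx-\int h_0(g\sigma)_xdx,\eqno(3.8)
$$
where
$$
\Gamma=\lambda_0\chi_0^0\,p_0g(\t_-)+\int|H-\lambda_0||\chi_{0x}|n\,dx.
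$$
The weights in $\Gamma$ form a probability measure, which gives $\Omega(t)$ a mass at most $C_\chi E/L$, with $C_\chi$ depending only on $\chi$. We fix $L$ so that this is at most $\frac12$. Since $n\ge c$ outside $\Omega(t)$ and $nv\le C\sqrt\t$, we get
$$
c\le\Gamma\le C.\eqno(3.9)
$$
Put $D_0=\int_{I_0}d\,dx$. As $I_0\not\subset\Omega(t)$, (3.4) bounds the second term of (3.8) by
$$
C\int_{I_0}|u_y|dy\le C(1+G_0)G_0\le C(\sqrt{D_0}+D_0).\eqno(3.10)
$$

For the last term of (3.8) we use $h_0=\sum_kf_k$, where $f_k=h_k-h_{k+1}$. The remainders $h_k$ are bounded and their supports shrink to $x_0$ uniformly in $t$, so they do not contribute in the limit. Put $\omega=\chi_k-\chi_{k+1}$, $\omega^+=H\omega$, $\omega^-=(1-H)\omega$, and
$$
b^+=\omega^++\lambda_{k+1}\chi_{k+1},\qquad b^-=\omega^-+(1-\lambda_{k+1})\chi_{k+1}.
$$
Then $f_k=(1-\lambda_k)b^+-\lambda_kb^-$, $\int b^+=\lambda_kM_k$ and $\int b^-=(1-\lambda_k)M_k$. Thus, for every function $f$,
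$$
\int f_kf\,dx=\iint K_k(x,x')\big(f(x)-f(x')\big)dx\,dx'\eqno(3.11)
$$
with the kernel $M_k^{-1}b^+\otimes b^-$. Adding a symmetric kernel does not change (3.11). We write $\chi_{k+1}=\chi^i+\chi^b$ and $\omega^-=\omega^i+\omega^b$, where $\chi^b=\chi^0_{k+1}(1-\zeta)$ and $\omega^b=(\chi_k^0-\chi_{k+1}^0)(1-\zeta)$, and choose
$$
M_kK_k=-\omega^-\otimes\omega^+-(1-\lambda_{k+1})\chi_{k+1}\otimes\omega^++\lambda_{k+1}(\chi^b\otimes\omega^i-\omega^-\otimes\chi^i).\eqno(3.12)
$$
In each product the second factor vanishes at $x=0$. Both factors lie between 0 and $\chi_k$, and one of them is at most $\omega$. Whenever the product is not zero, both satisfy (3.7), because $\omega^-=0$ for $y_b\le\ell_k/2$. Also $|\partial_tM_k|+M_k|\partial_t\lambda_k|\le C\ell_k^{-1}\osc_{I_k}u$, and $\lambda_{k+1}$ occurs only together with a factor not exceeding $\chi_{k+1}$. It follows that
$$
\iint|K_k|\le C(M_k-M_{k+1}),\qquad\iint|\partial_tK_k|\le C\ell_k^{-1}\osc_{I_k}u.\eqno(3.13)
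$$
Both marginals of $|K_k|$ are at most $C\omega+C\chi_k(M_k-M_{k+1})/M_k$. By monotonicity, $M_k\ge\chi_k(x)|x-x_0|$. So the sum of the marginals over $k$ is supported in $I_0$ and is bounded there by
$$
C+C\int_0^{M_0}\min\Big\{\frac1M,\frac1{|x-x_0|}\Big\}dM\le C\L(x-x_0),\qquad\L(x):=\ln^+\frac{L_1}{|x|},\eqno(3.14)
$$
where $L_1=3(E+8EL)$. In convolutions, functions are extended by zero to $x<0$.

\medskip
\noindent{\bf Lemma 3.1.} {\it For $x_0>0$, $0\le t_1\le t_2\le T$ and $0<\v<1$,}
$$
\Big|J(t_1,t_2;x_0)+\int_{t_1}^{t_2}\Gamma dt\Big|\le C+\int_{t_1}^{t_2}\big(\v+\v\L*n+C\v^{-1}\L*d\big)(x_0,t)dt.\eqno(3.15)
$$

\noindent{\bf Proof.} We have $(g\sigma)_x=gu_t+g_x\sigma$, and $|g_x\sigma|\le CF|Z_x|\le C(d+\sqrt{dn})$ by (A3) and (3.3). In view of (3.8) and (3.10), it remains to treat $\sum_k\int f_kgu_t$.

Choose a smooth function $\pi(\t)$, equal to $\t$ outside $[\t_-/2,2\t_-]$, with $\pi_\t(\t_-)=0$ and $|\ln(\pi(\t)/\t)|\le\frac12$. For two states $Z=(u,\t)$, $Z'=(u',\t')$ define
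$$
A(Z,Z')=g(\t')(u'-u)\,\chi\Big(\frac{u'-u}{\sqrt{\t'}}\Big)\,\chi\Big(\ln\frac{\pi(\t)}{\t'}\Big).
$$
On the support of $A$ the two temperatures are comparable, and $\sqrt\t g$ is bounded by (A3). Hence $A$ is bounded, together with its first and second derivatives along the unit vector fields $\sqrt\t\partial_u$, $\t\partial_\t$, $\sqrt{\t'}\partial_{u'}$, $\t'\partial_{\t'}$. For $Z=Z(x,t)$ and $Z'=Z(x',t)$,
$$
g(\t)u_t-g(\t')u'_t=-\partial_tA+\alpha_1u_t+\alpha_2\t_t+\alpha_1'u'_t+\alpha_2'\t'_t,\eqno(3.16)
$$
where
$$
\alpha_1=g(\t)+A_u,\quad\alpha_2=A_\t,\quad\alpha_1'=A_{u'}-g(\t'),\quad\alpha_2'=A_{\t'}.
$$
The functions $A$, $\sqrt\t\alpha_1$, $\t\alpha_2$, $\sqrt{\t'}\alpha_1'$, $\t'\alpha_2'$ are bounded, are Lipschitz for the hyperbolic metric, and vanish when $Z=Z'$. They are therefore $O(r_k)$ on $I_k\times I_k$. Moreover $\alpha_2=0$ when $\t=\t_-$.

Insert (3.16) in (3.11). The first term gives $-\frac d{dt}\iint K_kA+\iint A\partial_tK_k$. By (3.13), (3.4) and (3.6),
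$$
\sum_k\Big|\iint K_kA\Big|\le CM_0\le C,\qquad\sum_k\Big|\iint A\partial_tK_k\Big|\le C\sum_k\frac{G_k^2}{\ell_k}\le CD_0.
$$
Next let $a_1\otimes a_2$ be a product in (3.12), and fix $x'$. By (1.2),
\begin{align*}
\int a_1(\alpha_1u_t+\alpha_2\t_t)dx={}&p_0(a_1\alpha_1)|_{x=0}-\int a_{1x}\Big(\alpha_1\sigma+\frac{\alpha_2q}{c_v}\Big)dx\\
&-\int a_1\Big(\alpha_{1x}\sigma+\frac{\alpha_{2x}q-\alpha_2\sigma u_x}{c_v}\Big)dx.
\end{align*}
The heat flux at the boundary is absent since $\alpha_2=0$ there. If $a_1(0)\ne0$, then $0\in I_k$, and (3.4) bounds the first term by $Cr_k\le CG_k\le C\sqrt{\ell_kD_0}$. The second term is at most
$$
\frac{Cr_k}{\ell_k}\int_{I_k}F\,dy\le\frac{CG_k}{\ell_k}\int_{I_k}\frac F{\sqrt\mu}dy,
$$
and the third is at most $C\int a_1F|Z_x|dx$. We integrate these bounds against $M_k^{-1}a_2(x')dx'$, whose mass is at most 1. The primed terms are treated in the same way; they have no boundary term because $a_2(0)=0$. By (3.3), (3.6) and (3.14), the sum of all these bounds over $k$ is at most
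$$
C\Big(\sqrt{\L*d}+\L*d+\sqrt{(\L*d)(\L*n)}\Big)(x_0,t).
$$
Young's inequality gives (3.15). \hfill$\Box$

\medskip
The logarithm in (3.15) comes from the interior terms $F|Z_x|$, which occur at every scale. When more is known about $Z$, we can avoid them by averaging conserved quantities.

\medskip
\noindent{\bf Lemma 3.2.} {\it Assume in addition that $\t\ge C_1^{-1}$, $|u|\le C_1$ and $\int_{\Omega(t)}\t^2v^{-1}dx\le C_1$ on $[0,T]$. Let $\widetilde D=\int(1+\t)^{k_0+2}d\,dx$. Then, with $C$ depending also on $C_1$,}
$$
\Big|J(t_1,t_2;x_0)+\int_{t_1}^{t_2}\Gamma dt\Big|\le C+\int_{t_1}^{t_2}(\v+C\v^{-1}\widetilde D)dt.\eqno(3.17)
$$

\noindent{\bf Proof.} Put $o_k=\int_{I_k}(|u_y|+|\t_y|)dy$ and $j_k=\int_{I_k}(|\sigma|+|q|)dy$. Let $\langle\cdot\rangle$ be the mean with respect to $\chi_kdx$, and define
$$
c_v\hat\t_k=\big\langle c_v\t+\tfrac12(u-\langle u\rangle)^2\big\rangle,\qquad\bar\t_k=(1-\chi^0_{k-1})\hat\t_k+\chi^0_{k-1}\t_-,\qquad g_k=g(\bar\t_k).
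$$
If $\chi^0_{k-1}>0$, then $0\in I_k$. Hence $\bar\t_k\ge c$ and $|g-g_k|\le Co_k$ on $I_k$. If $\chi_{k-1}^0<1$, then $\chi_k(0)=0$, and the conservation of momentum and energy gives
$$
c_vM_k\partial_t\hat\t_k=-\int\chi_{kx}\big(q+\sigma(u-\langle u\rangle)\big)+\int\chi_{kt}\big(c_v(\t-\hat\t_k)+\tfrac12(u-\langle u\rangle)^2\big).
$$
Thus $M_k|\partial_tg_k|\le C\ell_k^{-1}(j_k+o_k^2)$ in all cases. Let $B_k=\int f_ku$. Since $\int f_k=0$, (3.11) and (3.13) give $|B_k|\le C(M_k-M_{k+1})\min\{1,o_k\}$ and $|\int u\,\partial_tf_k|\le Co_k^2/\ell_k$. Now
$$
\int f_k(g\sigma)_x=\frac d{dt}(g_kB_k)-B_k\partial_tg_k-g_k\int u\,\partial_tf_k-\int f_{kx}(g-g_k)\sigma+p_0f_k(g-g_k)\big|_{x=0}.
$$
Here $\sum|g_kB_k|\le C$, and the last four terms are at most $C\ell_k^{-1}o_k(j_k+o_k)+Co_k$. Since $\mu\le C(1+\t)^{k_0}$, we have
$$
\int_{I_0}(u_y^2+\t_y^2)dy\le C\widetilde D,\qquad\int_{I_0}(\sigma^2+q^2)dy\le C(1+\widetilde D).
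$$
By (3.6), the sum over $k$ is at most $C(\widetilde D+\widetilde D^{1/2})$. Together with (3.8) and (3.10), this proves (3.17). \hfill$\Box$

\section{Proof of Theorems 2.1 and 2.2}
The proofs combine the next two propositions with an entropy estimate.

\medskip
\noindent{\bf Proposition 4.1.} (Local Existence) {\it For admissible data, (1.2) has a unique strong solution on some $[0,T_0]$. The time $T_0$ depends on the initial data only through an upper bound of $\|(v_0-v_+,u_0,\t_0-\t_+)\|_1$ and positive lower bounds of $v_0,\t_0$.}

\medskip
\noindent{\bf Proposition 4.2.} (A Priori Estimates) {\it Let a strong solution on $[0,T]$ satisfy (3.1). Assume that there is a Lipschitz function $\bar p(x,t)$ such that, for all $t$,
$$
\bar p(0,t)=p_0,\quad|\bar p|\le E,\quad\int\min\{1,|p-\bar p|^2\}\le E,\quad\|\bar p_x\|+\|\bar p_t\|\le\varrho\le E.\eqno(4.1)
$$
Assume also that at $t=0$
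$$
N^{-1}\le v,\t\le N,\qquad|u|\le N,\qquad\|(v_x,u_x,\t_x)\|\le N.\eqno(4.2)
$$
Then there is $\Lambda=\Lambda(E,N)$, independent of $T$, such that (4.2) holds on $[0,T]$ with $\Lambda$ in place of $N$, and $\int_I\|(u_t,\t_t,q_x)\|^2dt\le\Lambda$ for every time interval $I$ of length at most 1. If $T\ge1$, then moreover}
$$
\frac1T\int_0^T\|(v_x,u_x,\t_x)\|^2dt\le\Lambda(T^{-1/4}+\varrho).\eqno(4.3)
$$

We prove Proposition 4.2 through four lemmas. They use only (3.1) and the pointwise bounds in (4.2). Constants may now depend on $E$ and $N$.

\medskip
\noindent{\bf Lemma 4.3.} {\it There is $\v_1\in(0,1)$, depending on $E$ but not on $N$, such that if
$$
\int_0^TD\,dt\le\v_1,\eqno(4.4)
$$
then $v+v^{-1}\le Cb(x)$ for a function $b\ge1$ with $\int(b^8-1)\le C$.}

\medskip
\noindent{\bf Proof.} Put $m=\int_0^Td\,dt$ and
$$
Y=2+\sup_{t,x_0}\int_{|x-x_0|<L_1}\frac{dx}v,\qquad\mathcal N=\sup_{x_0}\int_{t_1}^{t_2}(\L*n)(x_0,t)dt.
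$$
Both are finite for a strong solution. Since $\L\in L^2$, the Schwarz and Jensen inequalities give $\L*\ln^+v\le C$, $\L*\ln^+(1/v)\le C\ln Y$ and $\L*\L*m\le C$. We convolve the second identity of (3.2) with $\L$, and use (3.9) and (3.15), to get
$$
\mathcal N\le C\ln Y+C(t_2-t_1)+C\v^{-1}+C\v\mathcal N.
$$
Fix a small $\v$, absorb the last term, and return to (3.15). This gives
$$
-C(t_2-t_1)-R_0\le J(t_1,t_2;x)\le-c(t_2-t_1)+R_0,
$$
where $R_0=C+C_*(\L*m)(x)+\frac12\ln Y$. So far no constant depends on $N$. Let $b=\exp(C_*\L*m)$, and require $8C_*\v_1\le\frac12$. Jensen's inequality for the probability measure proportional to $m\,dx$, used as in \cite{BM}, yields
$$
\int(b^8-1)\le\int_{\mathbb R}(e^{\L/2}-1)dx\le C.
$$
Since $g\t\le C\sqrt\t\le C(1+D)$, (3.2) gives $v\le CY^{1/2}b$. It also gives $v^{-1}\le CY^{1/2}b$. Indeed, for $t\le|\mathcal T|+1$ we use the term with $v_0$. For larger $t$ we use the times in $[t-|\mathcal T|-1,t]\setminus\mathcal T$, at which $g\t\ge c$. Hence $Y\le CY^{1/2}$, and $Y\le C$. \hfill$\Box$

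\medskip
\noindent{\bf Lemma 4.4.} {\it Under (4.4), we have $\t\ge c$, $|u|\le C$ and, for every $k\ge0$,}
$$
\sup_t\int_{\Omega(t)}\t^kdx+\int_0^T\!\!\int\t^kd\,dx\,dt\le C_k.\eqno(4.5)
$$

\noindent{\bf Proof.} Let $M=\max\{2E,N\}$. All truncated functions below vanish at $t=0$ and outside $\mathcal S=\{(x,t):t\in\mathcal T,\ x\in\Omega(t)\}$. Note that $|\mathcal S|\le C$ and $\int_{\Omega(t)}b^8\le C$.

We use the following form of De Giorgi's argument. Let $z\le0$ at $t=0$ and outside $\mathcal S$. Suppose that for each $l\ge0$ the function $f=(z-l)_+$ satisfies
$$
\frac d{dt}\int f^2+\int af_x^2\le\int_{z>l}h,\qquad{\rm where}\quad\sup_t\int_{\Omega(t)}a^{-1}+\|h\|_{L^4(\mathcal S)}\le C.\eqno(4.6)
$$
Then $z\le C$. Indeed, $\sup_xf^2\le C\int af_x^2$. If $m(l)$ is the space-time measure of $\{z>l\}$, it follows that $(l'-l)^4m(l')\le\iint f^4\le Cm(l)^{3/2}$ for $l'>l$. So $m$ vanishes at a bounded level.

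{\it Step 1.} Completing the square, we have
$$
c_v\t_t\ge q_x-\frac{R^2\t^2}{4\mu v}\ge q_x-C\t^{3/2}b.\eqno(4.7)
$$
Let $f=(\t^{-1/2}-M^{1/2})_+$. As a function of $\t$, $f^2$ is convex and nonincreasing, and it vanishes near $\t_-$. So (4.7) gives $\frac d{dt}\int f^2\le C\int fb$, whence $\|f\|\le C$. In particular $\int_{\Omega(t)}v/\kappa\le C\int_{\Omega(t)}b\t^{-1/2}\le C$. In the same way, $z=-\ln(M\t)$ satisfies (4.6) with $a=c\kappa/v$ and $h=Cb$, because $z_+\sqrt\t$ is bounded. Hence $\t\ge c$.

{\it Step 2.} Let $a=\mu/v$, $\nu=\kappa/(c_v\mu)$, $j=1_{\t>M}$ and $w=c_v(\t-M)_++u^2$. Then, in the weak sense,
$$
w_t\le\big(\nu aw_x+2(1-\nu)auu_x-2up\big)_x-(2-j)(au_x^2-pu_x).
$$
The flux is $jq+2u\sigma$, which equals $-2p_0u$ at $x=0$. For $k\ge3$ put
$$
\Phi(w)=(w-M^2)_+^k,\qquad\Xi(u)=(|u|-M)_+^{2k},\qquad\bar w(t)=M^2+\sup_xw.
$$
We multiply the inequality by $\Phi'$ and the momentum equation by $\Xi'$. Since $p^2/a\le C\t^{3/2}b$, we obtain
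\begin{align*}
\frac d{dt}\int\Phi+\int a\big(c\Phi''w_x^2+\tfrac12\Phi'u_x^2\big)&\le C\int a\Phi''u^2u_x^2+C\mathcal R,\\
\frac d{dt}\int\Xi+\frac12\int a\Xi''u_x^2&\le C\mathcal R,
\end{align*}
where
$$
\mathcal R=1_{\mathcal T}\Big(\int_{\Omega(t)}w^{k+1/2}b+\bar w^{k-1/2}\Big)\le C1_{\mathcal T}\bar w^{k-1/4}.
$$
Here we used $\int_{\Omega(t)}w^{3/4}b\le C$, which follows from (3.1). The term with $\Phi''u^2$ is absorbed by $\frac14\Phi'$ where $w-M^2\ge Cu^2$. Elsewhere it is at most $Ca\Xi''u_x^2$ if $|u|\ge2M$, and at most $Cd$ if $|u|<2M$, since $\t$ is then bounded. Also $a^{-1}\le Cb$ by Step 1, so that
$$
1_{\mathcal T}\bar w^k\le C\int a\Phi''w_x^2+C1_{\mathcal T}.
$$
Add a large multiple of the second inequality to the first, and absorb $\mathcal R$ by Young's inequality. The result is
$$
\sup_t\int\Phi+\int_0^T\!\!\int a(\Phi''w_x^2+\Phi'u_x^2)\le C_k.
$$
Since $\t_x^2\le C(w_x^2+wu_x^2)$ on $\{\t>M\}$ and $k$ is arbitrary, (4.5) follows.

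{\it Step 3.} We have $u_t=(au_x-(p-p_0))_x$, with zero flux at $x=0$. So $z=\pm u-M$ satisfies (4.6) with $h=(p-p_0)^2/a\le C(1+\t^{3/2})b$. This is bounded in $L^4(\mathcal S)$ by (4.5). Hence $|u|\le C$. \hfill$\Box$

\medskip
\noindent{\bf Lemma 4.5.} {\it Under (4.4), $c\le v\le C$ and $J(t_1,t_2;x)\le C-c(t_2-t_1)$.}

\medskip
\noindent{\bf Proof.} By Lemmas 4.3 and 4.4, Lemma 3.2 applies and $\int_0^T\widetilde D\le C$. For small $\v$ it gives $-C-C(t_2-t_1)\le J\le C-c(t_2-t_1)$. We conclude from (3.2) as in Lemma 4.3. \hfill$\Box$

\medskip
\noindent{\bf Lemma 4.6.} {\it Under (4.4), $\t\le C$.}

\medskip
\noindent{\bf Proof.} Suppose that $\t_*=\max\t$ is large. It is attained at a point with $x_0,t_0>0$. For $t\le t_0$ put
$$
\xi=x-x_0,\quad\tau=\mu(\t_*)(t-t_0),\quad\vartheta=\t/\t_*,\quad z=u/\sqrt{\t_*}.
$$
Then $0<\vartheta\le1=\vartheta(0,0)$, $|z|\le C\t_*^{-1/2}$, and
$$
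z_\tau=(az_\xi-h)_\xi,\qquad\vartheta_\tau=(k\vartheta_\xi)_\xi+f,\qquad-C\le f\le C(az_\xi^2+1).
$$
Here $a=\mu(\t)/(\mu(\t_*)v)$, $k$ is comparable to $a$, and $h=(p-p_0)/(\mu(\t_*)\sqrt{\t_*})$. By (A3) and the preceding lemmas, $a+h^2/a\le C$ everywhere, and $a\ge c$ where $\vartheta\ge\frac14$. The flux $az_\xi-h$ vanishes on the boundary. The local energy inequality therefore gives, for every integer $j$,
$$
\iint_{(j\rho,0)+Q_\rho}az_\xi^2\le C\rho\Big(\osc_{Q_{(|j|+2)\rho}}z\Big)^2+C\rho^3,\eqno(4.8)
$$
where the cylinders are intersected with the domain.

Extend $\vartheta$ by zero to $x<0$ and to $t<0$. Let $m(\rho)$ be the mean of $1-\vartheta$ on $Q_\rho$. Then $m(0+)=0$, and $m(\rho)\ge1-C(1+\rho^{-1})/\t_*$ by (3.1). For a constant $\eta<\frac18$ to be chosen, there is thus $r\le C/\t_*$ with $m(r)=\eta$. This forces $Q_{3r/4}$ to lie in the domain.

We claim that $\vartheta\ge\frac12$ on $Q_{r/2}$ if $\eta$ is small. Take the levels $l_i=\frac12-2^{-i-2}$ and the radii $\rho_i=(\frac12+2^{-i-2})r$, and let $m_i=r^{-3}|Q_{\rho_i}\cap\{1-\vartheta>l_i\}|$. Test the equation with $(1-\vartheta-l_i)_+\varphi_i^2$, where $\varphi_i$ is a cut-off function between $Q_{\rho_{i+1}}$ and $Q_{\rho_i}$. Since $k\le C$ and $f\ge-C$, the function $w_i=(\min\{1-\vartheta,\frac34\}-l_i)_+\varphi_i$ satisfies
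$$
\sup_\tau\int w_i^2d\xi+\iint w_{i\xi}^2\le C4^irm_i.
$$
The inequality $\iint w^6\le C(\sup_\tau\int w^2)^2\iint w_\xi^2$ gives $m_{i+1}\le C^{i+1}m_i^3$. As $m_0\le8\eta$, the claim holds for a fixed small $\eta$.

By (F2) and the bound of $z$, we now have $\osc_{Q_\rho}z\le C\t_*^{-1/2}(\rho/r)^{\nu_0}$ for all $\rho>0$. The function $w=(\vartheta-\frac12)_+$ vanishes near the lateral and initial boundaries. Hence, on the half plane $\tau<0$,
$$
w_\tau-(\tilde kw_\xi)_\xi\le C(az_\xi^2+1)1_{\vartheta>1/2},
$$
where $\tilde k=k$ on $\{\vartheta>\frac12\}$ and $\tilde k=1$ elsewhere. Let $\mathcal G(\xi,\tau)$ be the fundamental solution of this uniformly parabolic operator, from $(\xi,\tau)$ to $(0,0)$. We apply Duhamel's formula at $(0,0)$, where $w=\frac12$. By (F3) and (4.8), for $-r^2<\tau<0$,
$$
\int_{\mathbb R}\mathcal G\,(\tfrac12-w)d\xi\le C\sum_{\rho=2^{-i}r,\,i\ge0}\ \sum_je^{-cj^2}\Big[\frac1{\t_*}\Big(\frac{(|j|+2)\rho}r\Big)^{2\nu_0}+\rho^2\Big]\le\frac C{\t_*}.
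$$
Now $0\le1-\vartheta\le2(\frac12-w)$, and $\mathcal G\ge c/r$ for $|\xi|<r$ and $-r^2<\tau<-\eta r^2/2$. Therefore $\eta=m(r)\le\eta/2+C/\t_*$, which bounds $\t_*$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition 4.2.} Divide $[0,T]$ into at most $1+E/\v_1$ intervals on which (4.4) holds. Since $\v_1$ is independent of $N$, Lemmas 4.3-4.6 apply to them one after another. Hence, on $[0,T]$,
$$
c\le v,\t\le C,\qquad|u|\le C,\qquad J(t_1,t_2;x)\le C-c(t_2-t_1).\eqno(4.9)
$$
By (F2) and even reflection, $u$ has a uniform modulus of continuity in $x$.

Put $\varsigma=\sigma+\bar p$ and $\varpi=(R\t-\bar pv)/\mu$. Then $\varsigma(0,t)=0$, $u_x=v\varsigma/\mu+\varpi$, and $\varpi$ is bounded in $L^2\cap L^\infty$. Multiply $u_{xt}=\sigma_{xx}$ by $\varsigma$, and the temperature equation by $\kappa\t_t$, using $(\kappa\t_t)_x=(vq)_t$. We get
$$
\frac d{dt}\int\frac{v\varsigma^2}\mu+\|\sigma_x\|^2\le C\int(\varsigma^2+|\varsigma|)(|u_x|+|\t_t|)+C\varrho(1+\|\varsigma\|),\eqno(4.10)
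$$
$$
\frac d{dt}\int vq^2+c\|(\t_t,q_x)\|^2\le C\int(|u_x|q^2+\sigma^2u_x^2).\eqno(4.11)
$$
Let $Y=1+\int(v\varsigma^2/\mu+vq^2)$. Since $\int|u_x|q^2\le C\|u_x\|\|q\|^{3/2}\|q_x\|^{1/2}$, it follows that
$$
Y'+c\|(\sigma_x,\t_t,q_x)\|^2\le C\int\varsigma^4+CY^2.
$$
Let $\varphi$ be a cut-off function on an interval of length $\rho$, and $\bar u$ a value of $u$ on it. Then
$$
\int\frac v\mu\varphi^4\varsigma^4=-\int(u-\bar u)(\varphi^4\varsigma^3)_x-\int\varpi\varphi^4\varsigma^3,
$$
so that $\int\varphi^4\varsigma^4\le C(\osc u)^2\int\varphi^4\varsigma_x^2+C_\rho\int\varphi^2\varsigma^2$. We sum over a covering with bounded overlap and take $\rho$ small. This absorbs $\int\varsigma^4$ and leaves $Y'+c\|(\sigma_x,\t_t,q_x)\|^2\le CY^2$. Since $Y\le C(1+D)$, the uniform Gronwall lemma bounds $Y$, and then the integral of $\|(\sigma_x,\t_t,q_x)\|^2$ over unit intervals. Differentiating $v_t=g\sigma v+Rg\t$ in $x$ and using (4.9), we find
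$$
\|v_x(t)\|\le Ce^{-ct}+C\int_0^te^{-c(t-\tau)}\big(\|\sigma_x\|+(1+\|\sigma\|_{L^\infty})\|\t_x\|\big)d\tau\le C,\eqno(4.12)
$$
because $\|\sigma\|^2_{L^\infty}\le C(1+\|\sigma_x\|)$.

Finally, let $T\ge1$ and average over $[0,T]$. The mean of $\|(u_x,\t_x)\|^2$ is at most $C/T$. By (4.11) and the Schwarz inequality, the mean of $\|\t_t\|^2$ is at most $CT^{-1/2}$. By (4.10), that of $\|\sigma_x\|^2$ is then at most $C(T^{-1/4}+\varrho)$. By (4.12), the same holds for $\|v_x\|^2$. This proves (4.3). \hfill$\Box$

\medskip
We turn to the entropy estimate around the shock. We use the weighted relative entropy with shift of Kang and Vasseur \cite{KV,KVW}. The size of the weight and the separation into two kinds of times are as in \cite{ZZ}.

From now on the profile is evaluated at $\xi=x-st-\beta-X(t)$, and $W=(\phi,\psi,\vartheta)$. Let $S=c_v\ln\t+R\ln v$. The values of $S,\sigma,q$ on the profile are denoted by $\bar S,\Sigma,Q$. Put
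$$
\eta=\frac{\psi^2}2+c_v\vartheta+P\phi-\Theta(S-\bar S),\qquad\mathcal D=\int\frac\Theta\t\Big(\frac{\mu\psi_x^2}v+\frac{\kappa\vartheta_x^2}{v\t}\Big).
$$
For a constant $K\ge1$ let $a=1+K(V-v_-)$ and $y_0=\psi U'-\phi P'+(S-\bar S)\Theta'$. The shift is the solution of the locally Lipschitz equation
$$
\dot X=-\frac{2\alpha_0}{s_0^4\delta}\mathcal Y,\qquad\mathcal Y=\int(ay_0-KV'\eta),\qquad X(0)=0.\eqno(4.13)
$$

\noindent{\bf Lemma 4.7.} {\it Given $\Lambda$ and $E_1$, there are $K,\delta_1,c,C>0$ with the following property. Let $\delta\le\delta_1$. Suppose that on $[0,T]$ the bounds of Proposition 4.2, other than (4.3), hold with this $\Lambda$, that $\int\eta\le E_1$, and that $|\dot X|\le s/2$. Then $|\dot X|\le C\delta^{1/2}$ and}
$$
\int\eta(t)+\int_0^t\Big(\frac{\mathcal D}{10}+c\int V'|W|^2\Big)d\tau\le2\int\eta(0)+C\delta^{1/3}.\eqno(4.14)
$$

\noindent{\bf Proof.} Here $\eta$ is comparable to $|W|^2$. We choose $K$ large, and then $\v$, $\v'$, $\delta$ small, in this order. In particular $1\le a\le2$. Since $|\mathcal Y|\le CK\int V'|W|$, we have
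$$
|\dot X|\le CK\min\Big\{\sup_x|W|,\ \Big(\delta^{-1}\int V'|W|^2\Big)^{1/2}\Big\}\le CK\delta^{1/2}.\eqno(4.15)
$$
Let $\Pi=\sigma+p$ and $\bar\Pi=\Sigma+P$ be the viscous stresses. From $\t S_t=q_x+\Pi u_x$ and the profile equations $\Sigma'=-sU'$ and $Q'+\bar\Pi U'=-s\Theta\bar S'$, we obtain
\begin{align*}
\eta_t={}&\dot Xy_0+V'\mathcal Q+\Big[\psi(\sigma-\Sigma)+\frac\vartheta\t(q-Q)\Big]_x\\
&-\psi_x(\Pi-\bar\Pi)-\Big(\frac\vartheta\t\Big)_x(q-Q)+\frac\vartheta\t(\Pi u_x-\bar\Pi U'),
\end{align*}
where
$$
V'\mathcal Q=s\Big[(p-P)V'-\phi P'+(S-\bar S)\Theta'-\frac{\Theta\vartheta}\t\bar S'\Big].
$$
We have $\Pi-\bar\Pi=\mu\psi_x/v+O(V'|W|)$ and $q-Q=\kappa\vartheta_x/v+O(V'|W|)$. Multiplying by $a$ and integrating, we get, with $\mathcal H=s\eta-\psi(p-P)$,
$$
\frac d{dt}\int a\eta+\frac{19}{20}\mathcal D\le\dot X\mathcal Y+\int V'(a\mathcal Q-K\mathcal H)+CK^2\delta^2\int V'|W|^2+\mathcal B.\eqno(4.16)
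$$
Here $\mathcal B=-a[\psi(\sigma-\Sigma)+\vartheta(q-Q)/\t]_{x=0}$. We claim that the first three terms on the right add up to at most
$$
\frac45\mathcal D-c\int V'|W|^2.\eqno(4.17)
$$
If $\sup_x|(\psi,\vartheta)|\ge\v'$, then $\mathcal D\ge c\v'^4$ by interpolation. The claim is then clear, since $\dot X\mathcal Y\le0$ and $\int V'|W|^2\le C\delta^2$, while $\mathcal H$ and, as shown below, $\mathcal Q$ are $O(|W|^2)$. So let $\sup_x|(\psi,\vartheta)|<\v'$. Write $W=w\,\mathbf r+W^\perp$, where
$$
\mathbf r=\Big(1,-s_0,-\frac{p_+}{c_v}\Big),\qquad w=-\frac1{b_0}\Big(\frac{\mu(\t_+)s_0}{v_+}\psi+\frac{\kappa(\t_+)p_+}{c_vv_+\t_+}\vartheta\Big).
$$
Note that $w=1$ for $W=\mathbf r$.

The linear part of $\mathcal Q$ vanishes, because $p_\t=S_v$. By (2.2), its quadratic part at $\delta=0$ takes on $\mathbf r$ the value
$$
\frac{s_0p_+}{v_+^2}\Big(\gamma+\frac{\gamma-1}2+\frac{(\gamma-1)^2}2\Big)=\alpha_0.
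$$
The quadratic part of $\mathcal H$ at $\delta=0$ is
$$
\frac{s_0}2\Big(\psi^2+\frac{p_+}{v_+}\phi^2+\frac{c_v}{\t_+}\vartheta^2\Big)-\psi\frac{R\vartheta-p_+\phi}{v_+}.
$$
By the Schwarz inequality it is nonnegative, with kernel $\mathbb R\mathbf r$. Hence $\mathcal H\ge c|W^\perp|^2-C(\v+\delta)|W|^2$ where $|W|\le\v$. Where $|W|>\v$, the choice $\v'\ll\v$ gives $\mathcal H\ge c|W|^2$, with $c$ independent of $\v$. Thus at every point
$$
a\mathcal Q-K\mathcal H\le\tfrac54\alpha_0w^2-(cK-C)|W^\perp|^2.\eqno(4.18)
$$
Next, (2.2) gives
$$
\mathcal Y=2s_0^2\int V'w+O\Big(\int V'\big(|W^\perp|+K\delta|W|+K|W|^2\big)\Big).
$$
Since $\int V'\le\delta$ and $\int V'|W|^2\le C\delta^2$, it follows that
$$
\dot X\mathcal Y\le-\frac{4\alpha_0}\delta\Big(\int V'w\Big)^2+C\int V'|W^\perp|^2+CK^2\delta\int V'|W|^2.\eqno(4.19)
$$
Split $w=w_1+w_2$, with $w_2=\int_0^x1_{|W|>\v}w_xdx'$. The set $\{|W|>\v\}$ has measure at most $C\v^{-2}$, so $\int V'w_2^2\le C\delta\v^{-2}\mathcal D$. By the Schwarz inequality and the definition of $b_0$, we have $b_0\int w_{1x}^2\le(1+C\v+C\delta)\mathcal D$. Since $\xi\le0$ at $x=0$, the range of $V$ on $x>0$ is a subinterval of $(v_-,v_+)$ of length at least $\delta/2$. We apply (F1) to $w_1$ in the variable $V$, and use (2.2). The variance of $w$ with respect to $V'dx$ is then at most $(1+o(1))\mathcal D/(2\alpha_0)$, and therefore
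$$
\frac32\alpha_0\int V'w^2\le\frac{3\alpha_0}\delta\Big(\int V'w\Big)^2+\frac45\mathcal D.\eqno(4.20)
$$
The claim (4.17) follows from (4.18)-(4.20).

At $x=0$ we have $\xi\le-st/2$. By (A2) and Proposition 2.1, $|\sigma-\Sigma|+|\vartheta|\le Ce_\delta$ there, where $e_\delta=\delta e^{-c\delta t}$. Also $|\psi(0,t)|\le C\mathcal D^{1/4}$ and $|q(0,t)|\le C(\mathcal D+\delta^3)^{1/4}\|q_x\|^{1/2}$. Hence
$$
|\mathcal B|\le\frac1{20}\mathcal D+C\big(e_\delta^{4/3}+\delta^{3/4}e_\delta\big)(1+\|q_x\|^2).
$$
The time integral of the last term is at most $C\delta^{1/3}$, by the bound of $q_x$ on unit intervals. Integrating (4.16) gives (4.14). \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem 2.1.} By (2.3), $\int\eta(0)\le E_0=E_0(N_0)$. Let $E_1=2E_0+2$ and $\bar p=P+(p_0-P|_{x=0})e^{-x}$. Choose $E>1+20E_1/\t_+$ so large that, for small $\delta$, the bounds $\int\eta\le E_1$ and $|\dot X|\le s/2$ imply the first two conditions of (3.1), and (4.1) with $\varrho\le C\delta$. Choose $N\ge2E$ such that (2.3) implies (4.2). Let $\Lambda=\Lambda(E,N)$, and take $K$ from Lemma 4.7. Fix $T_1\ge2$ with $\Lambda T_1^{-1/4}\le(32E^3)^{-1}$, and let $\delta$ be so small that also $\Lambda\varrho\le(32E^3)^{-1}$.

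Suppose that the solution exists on $[0,T]$ and satisfies there
$$
\int\eta\le E_1,\qquad|\dot X|\le\frac s2,\qquad\int_ID\,dt\le E\ \ {\rm for\ all\ intervals\ with}\ |I|\le T_1.\eqno(4.21)
$$
This is true for small $T$, by Proposition 4.1 and (4.15) at $t=0$. Proposition 4.2 applies on $[0,\min\{T,T_1\}]$. If $T>T_1$, then (4.3) gives a time $t_1\in[T_1/2,T_1]$ at which $\|(v_x,u_x,\t_x)\|^2\le(4E^3)^{-1}$. Every point is within distance $E$ of the complement of $\Omega(t_1)$, and over this distance $v,u,\t$ change by at most $(2E)^{-1}$. So (4.2) holds at $t_1$ {\it with the same} $N$. We restart from $t_1$ and repeat. Thus the bounds required in Lemma 4.7 hold on $[0,T]$, at worst with $2\Lambda$ in place of $\Lambda$; we take $K$ and $\delta_1$ for this value.

We have $D\le2\mathcal D/\t_++C\delta^3$. For $\delta\le\delta_0(N_0)$, Lemma 4.7 therefore gives
$$
\int\eta\le E_1-1,\qquad|\dot X|\le\frac s4,\qquad\int_ID\,dt\le\frac{20E_1}{\t_+}+C\delta^3T_1\le E-\frac12.
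$$
These bounds improve (4.21). By continuity and Proposition 4.1, the solution is global and all the bounds hold for all time.

It remains to prove (2.4). Since $W$ is bounded in $H^1$ and $W_t$ is bounded in $L^2$ on unit time intervals, $W$ is uniformly continuous. As $\sup_x|(\psi,\vartheta)|^4\le C\mathcal D$ is integrable in time, $(\psi,\vartheta)\to0$ uniformly. Let $t_j\to\infty$ and $x_j\ge0$. Along a subsequence, the translates of $p-P$ by $(x_j,t_j)$ converge locally uniformly on a half line or the line, for $0\le t\le1$. In the equation
$$
\psi_t+(p-P)_x=(\Pi-\bar\Pi)_x+\dot XU',
$$
all terms except $(p-P)_x$ tend to zero in distributions, by (4.14) and (4.15). The limit is therefore independent of $x$. It is also square integrable, so it is zero. Hence $p-P\to0$ uniformly, and so does $\phi$. Finally $\dot X\to0$ by (4.15). \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem 2.2.} Let $\bar p=p_++(p_0-p_+)e^{-x}$ and $\Psi(z)=z-1-\ln z$. Since $\t=\t_+$ and $\sigma+\bar p=0$ at $x=0$, we have
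$$
\frac d{dt}\int\Big[\frac{u^2}2+c_v\t_+\Psi\Big(\frac\t{\t_+}\Big)+R\t_+\Psi\Big(\frac{\bar pv}{R\t_+}\Big)\Big]+\t_+D=-\int\bar p_xu.
$$
By Gronwall's inequality, (3.1) and (4.1) hold with a fixed $E$ on every bounded interval of existence. Propositions 4.1 and 4.2 then give a global solution. If $p_0=p_+$, the right side vanishes and $E$ is independent of time. The convergence follows as in the last paragraph, with a constant profile. \hfill$\Box$

\section{The Local Existence}
We prove Proposition 4.1 by iteration. Let $\mathcal X$ be the set of pairs $(\hat u,\hat\t)$ with the given initial values, with $\hat\t(0,t)=\t_-$, and with
$$
\sup_{t\le T_0}\|(\hat u,\hat\t-\t_+)\|_1^2+\int_0^{T_0}\|(\hat u_t,\hat\t_t,\hat u_{xx},\hat\t_{xx})\|^2dt\le B.
$$
It is not empty for large $B$. Put $\hat v=v_0+\int_0^t\hat u_xd\tau$. Then $|\hat v-v_0|+|\hat\t-\t_0|\le C_BT_0^{1/4}$. So for small $T_0$, the functions $\hat v,\hat\t$ have positive upper and lower bounds independent of $B$. Let $\hat\sigma$ be the stress of $(\hat v,\hat u,\hat\t)$, and define $(u,\t)$ by the linear problems
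$$
\left\{\begin{array}{lll}
u_t=\sigma_x,&\sigma=(\mu(\hat\t)u_x-R\hat\t)/\hat v,&\sigma(0,t)=-p_0,\\[1mm]
c_v\t_t=q_x+\hat\sigma\hat u_x,&q=\kappa(\hat\t)\t_x/\hat v,&\t(0,t)=\t_-,
\end{array}\right.\eqno(5.1)
$$
with the initial values $u_0,\t_0$. Take $\bar p$ as in the proof of Theorem 2.2. We use the $L^2$ estimate and the multipliers of (4.10) and (4.11). The time derivatives of the coefficients produce the Gronwall factor
$$
\int_0^{T_0}\|(\hat u_x,\hat\t_t)\|^{4/3}dt\le C_BT_0^{1/3}.
$$
The sources satisfy $\int_0^{T_0}(\|(\hat u_x,\hat\t_t)\|+\|\hat\sigma\hat u_x\|^2)dt\le C_BT_0^{1/2}$. Hence, for small $T_0$, $(u,\t-\t_+)$ is bounded in $L^\infty H^1$ and $(\sigma_x,\t_t,q_x)$ in $L^2L^2$, independently of $B$. Moreover
$$
\|(u_{xx},\t_{xx})\|\le C\|(\sigma_x,q_x)\|+C_B\big(1+\|(\sigma_x,q_x)\|^{1/2}\big).
$$
So (5.1) maps $\mathcal X$ into itself, if $B$ is large and then $T_0$ is small.

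Let $[\,\cdot\,]$ be the norm of $L^\infty L^2\cap L^2H^1$, for which $\mathcal X$ is complete, and let $\Delta$ denote the difference of two iterates. The norms of $u_x,\t_x,\hat u_x$ in $L^2L^\infty$ are at most $C_BT_0^{1/4}$. So the changes of the coefficients contribute at most $C_BT_0^{1/4}[\Delta(\hat u,\hat\t)]$ to the fluxes in $L^2L^2$. The difference of the sources is at most $C_B[\Delta(\hat u,\hat\t)]$ in $L^2(L^1+L^2)$, while $\Delta\t$ is at most $CT_0^{1/4}[\Delta\t]$ in $L^2(L^\infty\cap L^2)$. The energy estimate thus gives
$$
[\Delta(u,\t)]\le C_BT_0^{1/4}[\Delta(\hat u,\hat\t)].
$$
For small $T_0$ the map is a contraction. Its fixed point is a strong solution, since $L^2H^2\cap H^1L^2\subset C([0,T_0];H^1)$. The same estimate gives the uniqueness. \hfill$\Box$

\end{document}
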